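\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Iterating the Skorohod Reflection:\\ a Zero-One Law for Folded Brownian Motion.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fold the real line along a discrete set of creases. The image of a Brownian motion is a
reflected path, driven by a second Brownian motion, which can be folded in turn.
A single crease at $0$ gives the L\'evy transformation. Creases at the multiples of $h$
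give the transformation that undoes the two-sided Skorohod reflection on $[0,h]$.

We identify the tail $\sigma$-field for an arbitrary sequence of folds, assuming only that
the creases of each fold are uniformly separated. It is generated by a Brownian motion stopped
on leaving an explicit interval, and it is trivial if and only if the distance from the origin to the
creases of the $k^{th}$ fold has lower limit zero. The main step is a universal lower bound on the
information destroyed by any finite sequence of folds. We give two applications. First, we
classify the ergodic folds; in particular, the transformation attached to the two-sided reflection
is exact for every $h$. Secondly, we show that such folds turn every divergent continuous local
martingale into an Ocone martingale in the limit.
\end{abstract}

\section{Introduction and Main Results.}

The Skorohod reflection of a Brownian motion is distributed as the absolute value of another one.
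Read backwards, this identity defines a map on Wiener space: fold the line at the origin,
and record the Brownian motion that drives the folded path. The signs of the excursions are lost
in the process. One may just as well fold the line at another point, or pleat it like an accordion,
in which case the folded path is a two-sided reflection. The output is always a Brownian motion,
so the operation can be repeated, with new creases each time.

In this paper, we determine what is remembered after infinitely many folds.
The answer is that an initial segment of the path survives if the creases eventually
stay away from it, and that nothing else does, however the creases are placed.

\bigskip

{\bf Folds and the Skorohod reflection.} A set $Z\subset\R$ is {\it $r$-separated} if its points are
at mutual distance at least $r>0$. These points are called {\it creases}.
Let $\varphi_Z:\R\to\{-1,1\}$ be the right-continuous function with $\varphi_Z(0)=1$ that changes
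sign exactly at the creases, and let $f_Z(x)=\int_0^x\varphi_Z$. The {\it fold} of a standard
Brownian motion $B$ along $Z$ is the Brownian motion
$$
(T_ZB)_t \ := \ \int_0^t\varphi_Z(B_s)\,dB_s .
$$
Writing $L^z$ for the local time of $B$ at $z$, the It\^o--Tanaka formula reads
\begin{equation}\label{tanaka}
f_Z(B_t)\ =\ (T_ZB)_t+\sum_{z\in Z}\varphi_Z(z)L^z_t .
\end{equation}
For $Z=\{0\}$, the map $T_Z$ is the L\'evy transformation, and (\ref{tanaka}) says that $|B|$ is the
one-sided Skorohod reflection of $T_ZB$. For $Z=h\Z$, the function $f_Z$ is the sawtooth map onto $[0,h]$, and
(\ref{tanaka}) says that
$$
\Lambda_{0,h}(T_{h\Z}B)\ =\ f_{h\Z}(B),
$$
where $\Lambda_{0,h}$ is the two-sided Skorohod reflection on $[0,h]$; see \cite{KLRS07}.
Schertzer \cite{S14} proved that the $h$-cut $f-\Lambda_{0,h}(f)$ of a contour path $f$
codes the $h$-trimming of its tree. He combined this with the above description of
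$\Lambda_{0,h}$, in law, to recover the theorem of Neveu and Pitman \cite{NP89} and to study the
maximum of a sticky Brownian motion. In those terms, $T_{h\Z}B$ is the path whose $h$-cut is
the local time of $B$ at the odd multiples of $h$ minus its local time at the even ones.

\bigskip

{\bf The tail of a sequence of folds.} Fix $r>0$ and any sequence $(Z_k)_{k\geq0}$ of
$r$-separated sets. Define
$$
B^0=B,\qquad B^{k+1}=T_{Z_k}B^k .
$$
Let $(\cF^k_t)_{t\ge0}$ be the completed filtration of $B^k$, and $\cF_t=\cF^0_t$. The information that is never
lost is the tail $\sigma$-field $\cT=\bigcap_k\cF^k_\infty$.

Part of $\cT$ is easy to see. With the conventions $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$, put
$$
a_k=\sup\big(Z_k\cap(-\infty,0]\big),\qquad b_k=\inf\big(Z_k\cap[0,\infty)\big),\qquad
I_n=\Big(\sup_{k\geq n}a_k,\ \inf_{k\geq n}b_k\Big),
$$
and $\tau_n=\inf\{t\geq0:B^n_t\notin I_n\}$. The folds of index $k\geq n$ have no crease in $I_n$, so
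$B^k=B^n$ on $[0,\tau_n]$ for all $k\geq n$. Hence $\tau_n$ increases to a stopping time $\tau$, and the
stopped paths $B^n_{\cdot\wedge\tau_n}$ are $\cT$-measurable. They fit together into a Brownian motion run until it
leaves the interval $(a,b)$, where $a=\limsup a_k$ and $b=\liminf b_k$. Our main theorem says that this is all of $\cT$.

\begin{theorem}[{\bf Zero-One Law}]\label{main}
For every sequence of $r$-separated sets,
$$
\cT\ =\ \sigma\big(B^n_{\cdot\wedge\tau_n}:\ n\geq0\big)\quad\mbox{up to null sets.}
$$
In particular, $\cT$ is trivial if and only if
\begin{equation}\label{cond}
\liminf_{k\to\infty}\ \dist(0,Z_k)\ =\ 0 .
\end{equation}
\end{theorem}

The separation assumption concerns only creases of the same fold, and it cannot be dropped. Indeed, if
$Z_k=\{-4^{-k},0\}$, then $\E(B^{k+1}_1-B^k_1)^2=O(4^{-k})$, so that $B^k_1$ converges to a
$\cT$-measurable standard Gaussian variable although (\ref{cond}) holds.

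Each fold erases signs of excursions of the {\it current} path $B^k$, and these might be
almost unrelated to the large-scale shape of $B$. One could therefore hope to protect $B$ from a crease by
inserting a long sequence of preparatory folds, whose creases approach in tiny steps.
The next result says that this cannot be done, whatever the number of folds.

\begin{theorem}\label{loss}
There are universal constants $t_*,c_*>0$ with the following property. If $Z_0,\dots,Z_n$ are
$6$-separated and at least one of them meets $[-1,1]$, then
$$
\E\Big[\big(B_{t_*}-\E[B_{t_*}\,|\,\cF^{n+1}_\infty]\big)^2\Big]\ \geq\ c_* .
$$
\end{theorem}

\bigskip

{\bf Relation with the L\'evy transformation.} A measure-preserving map is {\it exact} if its tail $\sigma$-field
is trivial. Exact maps are ergodic, and mixing of all orders \cite{R61}.
Whether $T_{\{0\}}$ is ergodic was a long-standing question, recorded in \cite{RY}.
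Dubins and Smorodinsky \cite{DS92} solved a discrete analogue. Malric proved that the zeros of the iterates are
dense \cite{M03} and that almost every orbit is dense \cite{M05}; see also \cite{BL12}.
Prokaj \cite{P13,P14} reduced mixing and exactness to estimates on how the values of the iterates at time $1$
approach zero. The question was settled very recently by Ling \cite{L26}, who proved that $T_{\{0\}}$ is exact.

Ling's theorem is the case $Z_k=\{0\}$ of Theorem \ref{main}; we do not use it.
That case has two symmetries: the sequence $(B^k)$ is stationary in $k$, and the map commutes with Brownian
scaling. The two-sided reflection lacks the second one. A general sequence of folds lacks both, and the
folds responsible for (\ref{cond}) may be arbitrarily rare, so that no rate of recurrence is available.
For a single fold we obtain a complete classification.

\begin{theorem}\label{exact}
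Let $Z$ be $r$-separated for some $r>0$.
\begin{enumerate}
\item If $0\in Z$, then $T_Z$ is exact. In particular, $T_{h\Z}$ is exact for every $h>0$.
\item If $0\notin Z$, then $T_Z$ is not ergodic. Its invariant and tail $\sigma$-fields are both generated by
$B$ stopped at its first visit to $Z$.
\end{enumerate}
\end{theorem}

\bigskip

{\bf Ocone martingales.} Let $M$ be a continuous local martingale with $M_0=0$ and $\langle M\rangle_\infty=\infty$.
Then $M=\beta_{\langle M\rangle}$ for a Brownian motion $\beta$, and $M$ is called an {\it Ocone martingale} if
$\beta$ is independent of $\langle M\rangle$. Dubins, \'Emery and Yor \cite{DEY93} related the ergodicity of
$T_{\{0\}}$ to the characterization of these martingales by invariance under $T_{\{0\}}$.
Characterizations by the reflection principle at a sequence of levels tending to $0$
are given in \cite{CV09,BL13}. Write $T_ZM=\int\varphi_Z(M)\,dM$.

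\begin{theorem}\label{ocone}
Let $(Z_k)$ be $r$-separated sets satisfying (\ref{cond}). Then $T_{Z_{k}}\cdots T_{Z_0}M$ converges in law to
$W_{\langle M\rangle}$, where $W$ is a Brownian motion independent of $\langle M\rangle$.
In particular, if $T_{Z_k}M$ has the same law as $M$ for every $k$, then $M$ is an Ocone martingale.
\end{theorem}

\bigskip

{\bf Method and limitations.} The idea of reflecting the path at a well-isolated zero of an iterate, and of
finding such zeros through Lebesgue's density theorem, is due to Prokaj \cite{P13}. What is new here is
Proposition \ref{key}, which produces isolated crease times for {\it every} configuration of creases.
To prove it, we reveal only a finite skeleton of the path and keep the rest random, in the spirit of
the trimming of \cite{NP89,S14}, and we control the accumulated compensators by an inequality of Hardy type.
We do not decide whether the exact folds are Bernoulli, and the argument does not cover the
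reflection in a Weyl chamber of higher rank.

\section{Proof of Theorem \ref{main} and Theorem \ref{loss}}\label{s2}

We call the index $k$ a {\it level}, and we write
$$
\varphi_k=\varphi_{Z_k},\qquad d_k(t)=\dist(B^k_t,Z_k),\qquad H^k_t=\prod_{j<k}\varphi_j(B^j_t),
$$
so that $dB^k=H^k\,dB$. A {\it crease time} of level $k$ is a zero of $d_k$.
Formula (\ref{tanaka}) has two pathwise consequences, valid on random intervals as well.
\begin{enumerate}
\item[(F1)] If $(u,v)$ contains no crease time of level $k$, the increments of $B^k$ and $B^{k+1}$ on $[u,v]$
agree up to a constant sign.
\item[(F2)] If $z\in Z_k$ and $|B^k-z|<r$ on $[u,v)$, then on $[u,v]$ the path $|B^k-z|$ is the one-sided Skorohod
reflection of $|B^k_u-z|+\varphi_k(z)(B^{k+1}-B^{k+1}_u)$, the compensator being the local time of $B^k$ at $z$.
\end{enumerate}

We say that a time $t$ is {\it $\delta$-exposed at level $k$} if there is $u\in[(t-\delta)^+,t]$ with
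\begin{equation}\label{exposed}
d_k(u)=0\qquad\mbox{and}\qquad d_j(u)\geq\tfrac16\sqrt{t-u}\quad\mbox{for all } j<k .
\end{equation}
The proof of Theorem \ref{main} rests on two propositions. The first is proved in Section \ref{s3}.

\begin{proposition}\label{key}
There are universal constants $t_*,c_0>0$ such that, whenever $Z_0,\dots,Z_n$ are $6$-separated and one of them meets
$[-1,1]$,
$$
\int_0^{t_*}\P\big(t\mbox{ is $6$-exposed at some level }k\leq n\big)\,dt\ \geq\ c_0 .
$$
\end{proposition}

The second extends Malric's density theorem \cite{M03} to arbitrary sequences of folds.

\begin{proposition}\label{dense}
For every $t>0$, we have $\inf_kd_k(t)=0$ a.s. on $\{\tau<t\}$.
\end{proposition}

We start with a lemma. It says that an excursion of level $k$ which begins near a crease of a lower level
has one chance in two of pushing against that crease.

\begin{lemma}\label{push}
Let $m<k$ and $0<\eta<r/2$. Let $\rho$ be an $(\cF_t)$-stopping time with $z:=B^k_\rho\in Z_k$ on $\{\rho<\infty\}$.
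Let $\sigma$ be the first time after $\rho$ at which $|B^k-z|=\eta$, and $\gamma$ the last visit of $B^k$ to $z$
before $\sigma$. Then $\sigma$ is measurable with respect to $\cK=\cF_\rho\vee\cF^{k+1}_\infty$, and for every $A\in\cK$
contained in $\{\rho<\infty\}$,
$$
\P\Big(A,\ \min_{m\leq j<k}d_j(\sigma)=0\Big)\ \geq\ \frac12\,\P\Big(A,\ \min_{m\leq j<k}d_j(\gamma)<\eta\Big).
$$
\end{lemma}

\begin{proof}
Put $X=B^k-z$ and $\xi=X_\sigma/\eta$. By (F2), given $\cF_\rho$, the paths $|X|$ and $B^{k+1}$ on $[\rho,\sigma]$
determine each other. So $\sigma$ and $\gamma$ are $\cK$-measurable.

We claim that on $\{\rho<\infty\}$, $\xi$ is a fair sign given $\cK$ and $V_\gamma$, where $V=(B^0,\dots,B^k)$. Fix $\eps>0$,
let $\rho_l$ be the first zero of $X$ in $[\rho+l\eps,\infty)$, and let $L=\lfloor(\gamma-\rho)/\eps\rfloor$. Then
$\gamma-\eps<\rho_L\leq\gamma$. On $\{\rho_l<\sigma\}$ and given $\cF_{\rho_l}$, the sign $\xi$ is fair and independent of $|X|$ on
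$[\rho_l,\sigma]$. Moreover, the increments of $B^{k+1}$ after $\sigma$ are independent of $\cF_\sigma$. Hence
$\E[\xi\,1_{A}1_{L=l}\,\psi(V_{\rho_l})]=0$ for bounded continuous $\psi$. Summing over $l$ and letting
$\eps\to0$ proves the claim.

Suppose now that $d_j(\gamma)<\eta$ for some $j\in[m,k)$, and take the largest such $j$. Let $z'$ be the point of $Z_j$
nearest to $B^j_\gamma$. By (F1) and downward induction, the levels strictly between $j$ and $k$ have no crease time
in $[\gamma,\sigma)$, and $B^{j+1}-B^{j+1}_\gamma=\pm X$ on $[\gamma,\sigma]$. By (F2), as long as $|B^j-z'|<r$, this path
is the Skorohod reflection of $d_j(\gamma)+cX$, where the sign $c$ is a function of $V_\gamma$. That reflection is at
most $2\eta<r$, so the description is valid up to time $\sigma$. If $\xi=-c$, then $d_j(\gamma)+cX$ attains a
negative minimum over $[\gamma,\sigma]$ at time $\sigma$, whence $B^j_\sigma=z'$. By the claim, this has conditional
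probability $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Assume that $\P(\tau<t,\ \inf_kd_k(t)>0)>0$.

{\bf Step 1.} If $k$ is the lowest level with a crease time in $[t_0,t]$, then by (F1) the oscillation of $B$ on
$[t_0,t]$ is at least $d_k(t)$. We can therefore choose deterministic $t_0<t$ and $\eta\in(0,r/2)$ such that,
on an event $E$ of positive probability, $\tau<t_0$ and every level $k$ has the following property:
\begin{equation}\label{frozen}
\mbox{on $[t_0,t]$, level $k$ has no crease time and the oscillation of $B^k$ exceeds $2\eta$.}
\end{equation}
The sequence $(B^k_{\tau_k\wedge t})_k$ is a martingale bounded in $L^2$. On $E$ its $k^{th}$ term is an endpoint of
$I_k$, so its limit is $a$ or $b$. Say that the limit is $a$ on a part of $E$ of probability at least $\P(E)/2$; the other case is
the same. Along a deterministic subsequence with $a_k\to a$, we have $d_k(\tau_k)\to0$ on this part. By the strong Markov property,
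\begin{equation}\label{many}
\limsup_k\ \P\big(E,\ \mbox{level $k$ has a crease time in $[0,t]$}\big)\ \geq\ \P(E)/2 .
\end{equation}

Let $\eps<t-t_0$. For $i\eps\le t$, call level $k$ {\it $i$-good} if it has a crease time in $[i\eps,t]$ and if $B^{k+1}$ oscillates by
less than $\eta$ on every subinterval of $[i\eps,t]$ of length at most $\eps$. Each $B^{k+1}$ is a Brownian motion.
So for $\eps$ small enough, (\ref{many}) and Fatou's lemma show that, with positive probability, $E$ occurs and infinitely
many levels are $0$-good. On $E$, no level is $i$-good if $i\eps\geq t_0$. Hence for some $i$, the following event
$A\in\cT$ has positive probability: (\ref{frozen}) holds for all large $k$, infinitely many levels are $i$-good,
and finitely many are $(i+1)$-good.

Let $A_m$ be the part of $A$ on which every level $k\geq m$ satisfies (\ref{frozen}) and is not $(i+1)$-good.
Then $A_m\uparrow A$. We note that on $A_m$,
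\begin{equation}\label{none}
\mbox{if $k\geq m$ is $i$-good, no level in $[m,k]$ has a crease time in $[(i+1)\eps,t]$.}
\end{equation}
Indeed, if $j$ were the highest such level, $B^{j+1}$ would have the same oscillations as $B^{k+1}$ on that interval by
(F1), and $j$ would be $(i+1)$-good.

{\bf Step 2.} Let $\rho_k$ be the first crease time of level $k$ in $[i\eps,\infty)$, and define $\sigma_k,\gamma_k$
as in Lemma \ref{push}. For $m<k\leq n$, let $C_k$ be the event that $k$ is the largest $i$-good level not
exceeding $n$ and that $\sigma_k\leq t$. These events are disjoint, and $A\cap C_k\in\cF_{\rho_k}\vee\cF^{k+1}_\infty$.

Suppose that $A_m$ occurs and that $[m,n]$ contains two $i$-good levels $j<k$, with $k$ the largest. By (\ref{frozen}), $\rho_k<t_0$ and
$\sigma_k\leq t$, so $C_k$ occurs. By (\ref{none}), the interval $[i\eps,(i+1)\eps)$ contains $\gamma_k$ and a
crease time of level $j$. Applying (F1) between $\gamma_k$ and the nearest such time gives $d_j(\gamma_k)<\eta$.

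On the other hand, on $C_k$ we have $\sigma_k>(i+1)\eps$, because $B^{k+1}$ oscillates by at least $\eta$ on
$[\rho_k,\sigma_k]$ by (F2). So if $C_k$ occurs and $d_j(\sigma_k)=0$ for some $j\in[m,k)$, then (\ref{none}) fails and $A_m$ does
not occur. Applying Lemma \ref{push} to each $A\cap C_k$ and summing over $k$, we get
$$
\P(A\setminus A_m)\ \geq\ \tfrac12\,\P\big(A_m,\ [m,n]\mbox{ contains two $i$-good levels}\big).
$$
Letting $n\to\infty$ and then $m\to\infty$ gives $0\geq\P(A)/2$, a contradiction.
\end{proof}

\begin{lemma}\label{ae}
For Lebesgue-almost every $t$, a.s. on $\{\tau<t\}$, and for every $\delta>0$, the time $t$ is $\delta$-exposed at some level.
\end{lemma}

\begin{proof}
It is enough to treat a fixed $\delta$. Let $U$ be the set of times that are $\delta$-exposed at some level.
The process $1_U$ is jointly measurable and adapted. Fix $s>0$ and $h>0$ with $6h\leq r$ and $6h^2\leq\delta$, and put
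$$
W^k_v=h^{-1}H^k_s\,(B^k_{s+h^2v}-B^k_s),\qquad Z'_k=h^{-1}H^k_s\,(Z_k-B^k_s).
$$
The sets $Z'_k$ are $\cF_s$-measurable and $6$-separated, and a.s. they do not contain $0$. The process $W^0$ is a Brownian motion
independent of $\cF_s$, and $W^{k+1}=T_{Z'_k}W^k$. On $\{\tau<s\}$, some $Z'_k$ meets $[-1,1]$ by
Proposition \ref{dense}. Proposition \ref{key}, applied conditionally on $\cF_s$, yields
$$
\E\Big[\frac1{t_*h^2}\int_s^{s+t_*h^2}1_U(t)\,dt\ \Big|\ \cF_s\Big]\ \geq\ \frac{c_0}{t_*}\,1_{\tau<s}.
$$
By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $s$ the average converges a.s. to $1_U(s)$
as $h\to0$. This limit is $\cF_s$-measurable, so $1_U(s)\geq(c_0/t_*)1_{\tau<s}$ a.s.
\end{proof}

The next lemma is Prokaj's coupling \cite{P13}, adapted to our setting. Let $q=\P(\sup_{[0,1]}|B|<1/6)>0$.

\begin{lemma}\label{flip}
Let $t>0$, $n\geq0$ and $0<\delta<36r^2$. Put $s=(t-\delta)^+$, and let $U_n$ be the event that $t$ is $\delta$-exposed at some level $k\le n$.
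There are a Brownian motion $\tilde B$ equal to $B$ on $[0,s]$ and an event $A$ with $\P(A|\cF_s)=q\,\P(U_n|\cF_s)$
such that, with the obvious notation, a.s. on $A$,
$$
\tilde B^{n+1}=B^{n+1}\ \mbox{ on }[0,t]\qquad\mbox{and}\qquad\tilde H^{n+1}_t=-H^{n+1}_t .
$$
\end{lemma}

\begin{proof}
Let $\rho$ be the first $u\in[s,t]$ satisfying (\ref{exposed}) for some $k\leq n$, and $\rho=t$ if there is none.
This is a stopping time. Since $t$ is a.s. not a crease time, $\{\rho<t\}=U_n$ a.s. Let
$\tilde B=2B_{\cdot\wedge\rho}-B$ and
$$
A=\Big\{\rho<t,\ \sup_{[\rho,t]}|B-B_\rho|<\tfrac16\sqrt{t-\rho}\Big\}.
$$
Then $\P(A|\cF_\rho)=q1_{\rho<t}$. All the iterates of $B$ and $\tilde B$ agree up to time $\rho$. On $A$, let $k$ be the
level in (\ref{exposed}) and $z=B^k_\rho$. By induction and (F1), the levels $j<k$ have no crease time in $[\rho,t]$
for either path. Hence $\varphi_j(\tilde B^j_t)=\varphi_j(B^j_t)$ for $j<k$, and
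$\tilde B^k-z=-(B^k-z)\in(-r,r)$ on $[\rho,t]$. It follows that $\varphi_k(\tilde B^k_t)=-\varphi_k(B^k_t)$ and, by (F2), that
$\tilde B^{k+1}=B^{k+1}$ on $[0,t]$. The higher levels then agree on $[0,t]$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\in L^2(\cT)$. For each $n$, It\^o's representation theorem gives
$F=\E F+\int_0^\infty g^n\,dB^n$ with $g^n$ predictable for $(\cF^n_t)$. By uniqueness, $g^0=g^nH^n$ almost everywhere.
Thus for almost every $t$, Lemma \ref{ae} applies, $G:=g^0_t$ is square integrable, and there are Borel functionals $\psi_n$ with
\begin{equation}\label{G}
G\ =\ H^n_t\,\psi_n\big(B^n|_{[0,t]}\big)\quad\mbox{a.s., for all }n\geq0 .
\end{equation}
Fix such a $t$. For small $\delta$, put $G_\delta=\E[G|\cF_{t-\delta}]$. Take $\tilde B$ and $A$ from Lemma \ref{flip}, and let
$\tilde G=\psi_0(\tilde B|_{[0,t]})$. The pair $(\tilde G,G_\delta)$ has the same law as $(G,G_\delta)$. By (\ref{G}) at rank $n+1$, applied to both
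Brownian motions, $\tilde G=-G$ on $A$. Therefore $2|G_\delta|1_A\leq|G-G_\delta|+|\tilde G-G_\delta|$, and
$$
q\,\E\big[|G_\delta|\,1_{U_n}\big]\ \leq\ \E|G-G_\delta| .
$$
Let $n\to\infty$; by Lemma \ref{ae} we may replace $U_n$ by $\{\tau<t\}$. Let then $\delta\to0$. Since $G_\delta\to G$ in $L^1$, we obtain
$G=0$ on $\{\tau<t\}$. As this holds for almost every $t$,
$$
F-\E F\ =\ \int_0^\tau g^0\,dB\ =\ \lim_{n\to\infty}\int_0^{\tau_n}g^n\,dB^n\quad\mbox{in }L^2 .
$$
The $n^{th}$ integral is a function of $B^n_{\cdot\wedge\tau_n}$, which proves the first assertion.
If (\ref{cond}) holds, then $\tau_n=0$ for all $n$ and $\cT$ is trivial. Otherwise $0\in I_n$ for large $n$, and
$B^n_{\cdot\wedge\tau_n}$ is not deterministic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loss}]
Write $H=H^{n+1}$, and let $\hat H$ be its predictable projection on $(\cF^{n+1}_t)$. Since
$B=\int H\,dB^{n+1}$, It\^o's representation theorem gives $\E[B_{t_*}|\cF^{n+1}_\infty]=\int_0^{t_*}\hat H\,dB^{n+1}$.
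The quantity to be bounded is thus $\int_0^{t_*}\E(H_t-\hat H_t)^2dt$. Apply Lemma \ref{flip} with $\delta=r=6$. On $A$,
replacing $B$ by $\tilde B$ changes the sign of $H_t$ and leaves $\hat H_t$ unchanged. Since $(1-x)^2+(1+x)^2\geq2$, we get
$\E(H_t-\hat H_t)^2\geq\P(A)=q\,\P(U_n)$. Proposition \ref{key} gives the result with $c_*=qc_0$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s3}

Consider a path that goes slightly below $-1$ and ends close to its minimum. Suppose that the creases try to
approach its endpoint from below, in small steps. Each fold lowers the end of the path by the amount of its compensator; we call the
sum of these amounts the {\it drag}. We show that the drag is at most a constant times the distance
covered by the creases, and is therefore small. The first negative crease that passes above the endpoint is then far
from all the earlier creases lying above it, and this produces exposed times.

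We work with the simple random walk and half-integer creases, as in \cite{DS92}, and pass to the limit at the end.

\bigskip

{\bf Folding a walk.} A {\it walk} is a finite nearest-neighbour path $\omega=(\omega_0,\dots,\omega_\ell)$ in $\Z$,
linearly interpolated. Its {\it weight} is $2^{-\ell}$. For $Z\subset\Z+\frac12$ and $\omega_0=0$, let $T_Z\omega$ be the walk from $0$ with
increments $\varphi_Z(\omega_{i-1})(\omega_i-\omega_{i-1})$. If $\omega$ crosses no crease, then $T_Z\omega=\omega$. If
the only crease it crosses is $y<0$, then
\begin{equation}\label{dt}
(T_Z\omega)_i\ =\ y+|\omega_i-y|-\#\{\mbox{steps across $y$ up to time $i$}\}.
\end{equation}
Let $N$ be a large integer, and let $Z_0,\dots,Z_n\subset\Z+\frac12$ be such that
\begin{equation}\label{hyp}
\mbox{every $Z_k$ is $5N$-separated and avoids $(0,N)$,\quad and $Z_n$ meets $(-N,0)$.}
\end{equation}
Put $\omega^0=\omega$ and $\omega^{k+1}=T_{Z_k}\omega^k$. We call $\omega$ {\it exposed} if its final time $\ell$ is
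$6N^2$-exposed at some level $k\leq n$, in the sense of (\ref{exposed}) with $\omega^j$ in place of $B^j$.

\begin{proposition}\label{disc}
There is a universal $c_1>0$ such that, under (\ref{hyp}), the exposed walks from $0$ that stay in $(-2N,N)$ have
total weight at least $c_1N^2$.
\end{proposition}

Let $\theta\in(0,1/10]$, to be chosen later. For integers $N\leq M\leq(1+\theta)N$ and $-M\leq x\leq-N$, let
$\Omega_{M,x}$ be the set of walks from $0$ to $x$ with minimum equal to $-M$ and maximum less than $N$. Let $\P_{M,x}$ be the
probability on $\Omega_{M,x}$ proportional to the weight.

For $\omega\in\Omega_{M,x}$, let $D_k=\omega_\ell-\omega^k_\ell$ be the drag at level $k$, and let $\vartheta_k$ be the first time at which
$\omega^k$ attains its minimum. Define
$$
k_*\ =\ \min\big\{k:\ D_k>N/2\ \mbox{ or }\ Z_k\cap(\omega^k_\ell,0)\neq\emptyset\big\}.
$$
A {\it cut} is a level $k<k_*$ at which $\omega^k$ crosses a point $y$ of $Z_k$. Its {\it depth} is the positive integer
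$\eta=y+\frac12-\min\omega^k$. Let $\nu$ be the number of cuts, and $\eta_1,\dots,\eta_\nu$ their depths.

\begin{lemma}\label{det}
We have $k_*\leq n$. For $k\leq k_*$, the sequences $D_k$ and $\vartheta_k$ are non-decreasing, $\omega^k<N$, and
$\omega^k=\omega-D_k$ on $[\vartheta_k,\ell]$. At a cut $k$, exactly one crease $y$ is crossed, $y<\omega^k_\ell$, the drag increases by the number of
crossing steps, and the last of these ends at time $\vartheta_{k+1}$. Finally,
\begin{equation}\label{budget}
\eta_1+\dots+\eta_\nu\ \leq\ \theta N .
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction, adding the statement that $\omega^k_\ell-\min\omega^k$ equals $x+M$ minus the depths of the earlier cuts.
Since $x+M\leq\theta N$, this statement implies (\ref{budget}). Let $k<k_*$. Then $\min\omega^k\geq-M-D_k>-2N$. By (\ref{hyp}), $\omega^k$ crosses at most one
crease $y$, and $y<0$. As $k<k_*$, we have $y<\omega^k_\ell\leq-N$. Let $c$ be the number of crossing steps. By (\ref{dt}), the
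minimum of $\omega^{k+1}$ is $y+\frac12-c$. It is first attained at the end of the last crossing, which comes after $\vartheta_k$, and from then on
$\omega^{k+1}=\omega^k-c$. So the height of the endpoint above the minimum decreases by the depth $\eta$. Points above $y$ do not move up, and
points below $y$ end below $y+\eta<0$. This completes the induction. If $k_*\geq n$, then $\omega^n_\ell\leq-N$, and (\ref{hyp}) gives $k_*=n$.
\end{proof}

The heart of the paper is the following estimate. Its constant does not depend on the number of folds or on their position.

\begin{proposition}\label{drag}
There is a universal $K$ such that $\E_{M,x}[D_{k_*}]\leq K\theta N$.
\end{proposition}

\bigskip

{\bf An inequality of Hardy type.} Given positive numbers $\eta_j$ and $f_j$, define for $i<j$
\begin{equation}\label{marker}
z_{i,i+1}=f_i,\qquad z_{i,j+1}=(z_{i,j}-\eta_j)^++f_j,\qquad A_j=\{i<j:\ z_{i,j}<\eta_j\}.
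\end{equation}
Below, $z_{i,j}$ will bound from below the height, just before cut $j$, of everything created by cut $i$. Thus $A_j$ lists the
earlier cuts whose products can be reached by cut $j$.

\begin{lemma}\label{hardy}
Let $p,\kappa\in(0,1)$. Let $(\cG_j)$ be a filtration and $\nu$ a bounded random integer with $\{j\leq\nu\}\in\cG_j$. For $j\leq\nu$, let
$\eta_j\geq1$ be $\cG_j$-measurable. Let $f_j\geq1$ and $w_j\geq0$ be $\cG_{j+1}$-measurable and conditionally independent given $\cG_j$, with $w_j$ square integrable and
$\E[f_j^{-p}|\cG_j]\leq\kappa\,\eta_j^{-p}$. Then, for some $C=C(p,\kappa)$,
$$
\E\sum_{j\leq\nu}\eta_j^{-p}\Big(\sum_{i\in A_j}w_i\Big)^{1+p}\ \leq\ C\,\E\sum_{j\leq\nu}\eta_j^{-p}w_j^{1+p}.
$$
\end{lemma}

\begin{proof}
Define functions $\varrho_j$ on $\R^+$ by $\varrho_1=0$ and, with $\mu_j=\int_0^{\eta_j}\varrho_j$,
$$
\varrho_{j+1}(v)=\begin{cases}(\mu_j+w_j)/f_j&\mbox{if }v<f_j,\\ \varrho_j(v-f_j+\eta_j)&\mbox{if }v\geq f_j.\end{cases}
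$$
Then $\int_0^{z_{i,i+1}}\varrho_{i+1}\geq w_i$ and $\int_0^{z_{i,j+1}}\varrho_{j+1}\geq w_j+\int_0^{z_{i,j}}\varrho_j$. Hence
$\int_0^{z_{i,j}}\varrho_j\geq w_i+\dots+w_{j-1}$. Taking $i=\min A_j$ gives $\mu_j\geq\sum_{i\in A_j}w_i$.

Let $\Phi_j=\int_0^\infty\varrho_j^{1+p}$, which is integrable. By Jensen's inequality on $[0,\eta_j]$,
$$
\Phi_{j+1}-\Phi_j\ \leq\ f_j^{-p}(\mu_j+w_j)^{1+p}-\eta_j^{-p}\mu_j^{1+p}.
$$
Choose $C'$ so that $\kappa(\mu+w)^{1+p}\leq\frac{1+\kappa}2\mu^{1+p}+C'w^{1+p}$ for all $\mu,w\geq0$. By conditional independence, on $\{j\leq\nu\}$,
$$
\E[\Phi_{j+1}-\Phi_j\,|\,\cG_j]\ \leq\ \eta_j^{-p}\Big(-\frac{1-\kappa}2\,\mu_j^{1+p}+C'\,\E[w_j^{1+p}|\cG_j]\Big).
$$
Sum over $j\leq\nu$, and use $\Phi_{\nu+1}\geq0=\Phi_1$.
\end{proof}

\bigskip

{\bf Skeletons.} Recall that the walks from $1$ to $v$ inside $\{1,\dots,m\}$ have total weight
\begin{equation}\label{green}
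2\,(m+1-v)/(m+1),
\end{equation}
the Green function of the killed simple random walk.

\begin{lemma}\label{cross}
Let a half-integer $y$ split an integer interval into parts of $d\geq1$ and $d'\geq1$ sites. Sample a walk with given endpoints inside this interval,
proportionally to its weight.
\begin{enumerate}
\item If the endpoints lie on opposite sides of $y$, the number of steps across $y$ is $1+2\Gamma$, where $\P(\Gamma\geq i)=\alpha^i$ and
$\alpha=\frac{d}{d+1}\frac{d'}{d'+1}$. Its mean is at most $1+2\min(d,d')$, and at most $d+d'$.
\item If both endpoints equal the extremity of the interval lying in the part with $d$ sites, then $y$ is crossed with probability at most $1/(d+1)$, and the
mean number of steps across $y$ is at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose the walk at its steps across $y$. Each additional pair of crossings adds two steps and, on each side, a walk from the site adjacent to $y$ to itself.
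By (\ref{green}) this multiplies the total weight by $\alpha$. The first item follows, since $\E\Gamma=dd'/(d+d'+1)$. In the second case, (\ref{green}) shows that
there is no crossing with probability $\frac d{d+1}\frac{d+d'+1}{d+d'}\geq\frac d{d+1}$. Given that there is one, the number of crossings is distributed as $2+2\Gamma$, with mean at most $2(d+1)$.
\end{proof}

A walk with some marked steps splits into {\it pieces} when these steps are removed. A {\it skeleton} prescribes the number of pieces and, for each piece,
its two endpoints and a finite integer interval in which it must stay. If a marked walk is sampled proportionally to its weight among those with a given
skeleton, then the pieces are independent, and each is sampled as in Lemma \ref{cross}.

Under $\P_{M,x}$, mark the step by which $\omega$ first reaches $-M$. We obtain the law associated with a skeleton of two pieces: one from $0$ to $-M+1$ inside
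$[-M+1,N-1]$, and one from $-M$ to $x$ inside $[-M,N-1]$.

At a cut with crease $y$, we reveal the number of steps across $y$ in each piece, and we mark these steps. Each resulting piece lies on one side of $y$, and we
restrict its interval to that side. Conditionally on the revealed numbers, the marked walk has the law associated with this finer skeleton, since weights are unchanged. By (\ref{dt}), the fold then moves each
piece by an isometry of $\Z$ determined by the skeleton, and we move its interval along with it.

Let $\cG_j$ be generated by the numbers revealed before cut $j$. By induction, given $\cG_j$, the current walk has the law associated with a $\cG_j$-measurable skeleton.
Its last piece starts at the minimum of the walk, which is the bottom of its interval. In particular, $\{j\leq\nu\}$ and $\eta_j$ are $\cG_j$-measurable.
The first piece goes from $0$ to the bottom of its interval. Every other piece starts and ends at extremities of its interval. We call it a {\it loop} if its endpoints
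coincide, and a {\it bridge} otherwise. The {\it size} of a piece is the number of sites in its interval.

\begin{proof}[Proof of Proposition \ref{drag}]
We write $\E$ for $\E_{M,x}$. Let $c_j$ be the number of steps across the crease at cut $j$, so that $D_{k_*}=\sum_{j\le\nu}c_j$. Let $f_j\geq1$ be the number of those lying
inside the last piece. Define $z_{i,j}$ and $A_j$ by (\ref{marker}), and put
$$
Q_j=\eta_j+\sum_{i\in A_j}\eta_i .
$$

{\bf Step 1: the last piece.} Its interval has $d=\eta_j\leq N/10$ sites below the crease. It has $d'\geq2N$ sites above, as it contains the translate of $[x,N-1]$ by
minus the current drag. Lemma \ref{cross} shows that, given $\cG_j$, $f_j$ is distributed as $1+2\lfloor Y\rfloor$, where $Y$ is exponential with rate
$$
\lambda=\log(1+1/d)+\log(1+1/d')\ \leq\ \frac{21}{20\,\eta_j}.
$$
The density of $Y$ is decreasing, so $\E[2Y\,|\,\lfloor Y\rfloor]\leq1+2\lfloor Y\rfloor$. For $p\in(0,1)$, Jensen's inequality gives
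$$
\E[f_j^{-p}|\cG_j]\ \leq\ \E(2Y)^{-p}\ \leq\ \kappa\,\eta_j^{-p},\qquad\mbox{where }\ \kappa=\Big(\frac{21}{40}\Big)^p\int_0^\infty v^{-p}e^{-v}dv .
$$
At $p=0$, $\kappa$ equals $1$ and its derivative is $\log(21/40)$ plus Euler's constant, that is, $-0.644\ldots+0.577\ldots<0$. We fix a universal $p\in(0,1)$ with $\kappa<1$.

{\bf Step 2: counting the pieces within reach.} The {\it height} of a site is its distance above the minimum of the current walk. The height of a piece is that of
the bottom of its interval. By (\ref{dt}), if a piece is followed by $c$ crossing steps at cut $i$, then a site of its interval with height $v$ acquires the height
\begin{equation}\label{lift}
\big|v-\eta_i+\tfrac12\big|-\tfrac12+c\ \geq\ (v-\eta_i)^++c .
\end{equation}
Call a piece {\it active} at cut $j$ if its height is less than $\eta_j$. Only active pieces can visit a site below the crease.

Let $P$ be a piece present just before cut $j$, other than the last one. At each earlier stage it is contained in a unique piece, its ancestor.
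Let $i_0$ be the cut at which its ancestor was split off from the last piece, with $i_0=0$ if $P$ descends from the initial first piece.
For $i_0<i\leq j$, let $\zeta_i$ be the height of the ancestor just before cut $i$, and $s_i$ the number of marked steps that follow it. Then
$s_{i_0+1}\leq\zeta_{i_0+1}$: both equal $1$ if $i_0=0$, and otherwise this follows from (\ref{lift}). For $i_0<i<j$, (\ref{lift}) gives an integer $c\geq f_i$ with
$$
\zeta_{i+1}\geq(\zeta_i-\eta_i)^++c,\qquad s_{i+1}\leq s_i+c .
$$
Consequently $\zeta_j\geq z_{i,j}$ for $i_0<i<j$, and $s_j\leq\zeta_j+\sum_{i_0<i<j}\eta_i$. If $P$ is active, we deduce that
\begin{equation}\label{act}
\{i:\ i_0<i<j\}\subset A_j\qquad\mbox{and}\qquad s_j<Q_j .
\end{equation}
Applying this to the earliest active piece shows that, apart from the last piece, fewer than $Q_j$ pieces are active. A previously marked step across the crease is
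adjacent to an active piece, so there are at most $Q_j$ such steps.

{\bf Step 3: the bridges.} Consider an active loop whose interval is split by the crease of cut $j$. Let $d$ be the number of its sites on the side of its endpoints. We claim
that $d\leq Q_j$. If the loop is based at the bottom of its interval, then $d\leq\eta_j$. Otherwise, note that a loop of size at least $2$ is created next to a crease, and is
based at the bottom just after the corresponding fold. To be based at the top, it must have been turned over at a later cut $i$, with $i_0<i<j$. It then lay below the crease, so its size is at
most $\eta_i$. By (\ref{act}), $\eta_i\leq Q_j$, which proves the claim.

When such a loop crosses the crease, it produces at most two bridges, each of size $d$. The first and last pieces each produce at most one bridge, of size at most $\eta_j$.
So the bridges created at cut $j$ out of pieces that were not bridges have total size at most
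$$
w_j\ :=\ 2\eta_j+\sum_{\mbox{\scriptsize loops crossing at cut $j$}}2d .
$$
Given $\cG_j$, this variable is independent of $f_j$. The loops contribute fewer than $Q_j$ independent terms. Each is bounded by $2Q_j$ and, by Lemma \ref{cross}, has mean at most $2$. Hence
\begin{equation}\label{w2}
\E[w_j^2|\cG_j]\ \leq\ (4Q_j)^2+4Q_j^2\ =\ 20\,Q_j^2 .
\end{equation}
Cutting a bridge produces loops and at most two bridges, and does not increase the total size of the bridges. Moreover, a bridge counted in $w_i$ precedes all the $f_i$ crossings of the last piece.
By (\ref{lift}), its descendants have height at least $z_{i,j}$ just before cut $j$. Thus the active bridges at cut $j$ have total size at most
$$
R_j\ :=\ \sum_{i\in A_j}w_i .
$$

{\bf Step 4: conclusion.} We add the contributions to $c_j$ of the first and last pieces, the loops, the bridges and the previously marked steps. By Lemma \ref{cross},
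\begin{equation}\label{cj}
\E[c_j|\cG_j]\ \leq\ 2(1+2\eta_j)+2Q_j+R_j+Q_j\ \leq\ 9Q_j+R_j .
\end{equation}
Lemma \ref{hardy} with $\eta_j$ in the role of $w_j$, together with (\ref{budget}), gives
$$
\E\sum_{j\leq\nu}\eta_j^{-p}Q_j^{1+p}\ \leq\ C_1\theta N .
$$
A second application of Lemma \ref{hardy}, now with $w_j$ and using (\ref{w2}), gives
$$
\E\sum_{j\leq\nu}\eta_j^{-p}R_j^{1+p}\ \leq\ 20\,C\,\E\sum_{j\leq\nu}\eta_j^{-p}Q_j^{1+p}\ \leq\ C_2\theta N .
$$
Here $C_1$ and $C_2$ are universal. Since $v\leq\eta+\eta^{-p}v^{1+p}$ for all $v\geq0$, summing (\ref{cj}) over $j\leq\nu$ ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disc}]
Take $\theta=\min(1/10,1/(4K))$. Call $\omega\in\Omega_{M,x}$ {\it successful} if $D_{k_*}\leq N/2$. By Proposition \ref{drag}, this has $\P_{M,x}$-probability at least $1/2$. By the gambler's ruin
formula and (\ref{green}), the weight of $\Omega_{M,x}$ is
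$$
\frac N{N+M}\cdot\frac{2(N-x)}{N+M+1}\ \geq\ \frac12 .
$$
There are at least $\theta^2N^2/2$ pairs $(M,x)$, so the successful walks have total weight at least $\theta^2N^2/8$. We now modify their last pieces to make them exposed.

Let $\omega$ be successful, $k=k_*$ and $\vartheta=\vartheta_k$. Call $\omega|_{[0,\vartheta]}$ its {\it stem}. Let $y$ be the unique point of $Z_k$ in $(\omega^k_\ell,0)$, and
$\eta=y+\frac12-\omega^k_\vartheta$. Then $1\leq\eta\leq M+D_k\leq8N/5$. For $j<k$, the walk $\omega^j$ crosses no crease after time $\vartheta$, and $Z_j$ avoids $(\omega^j_\ell,0)$. With (\ref{hyp}), this gives
\begin{equation}\label{free}
Z_j\cap(\omega^j_\vartheta,N)=\emptyset\qquad\mbox{for all }j<k .
\end{equation}
So $k$ is the first level for which $Z_k$ meets $(\omega^k_\vartheta,0)$, and the stem determines $k$, $y$ and $\eta$. After time $\vartheta$, the walk $\omega$ stays in $[\omega_\vartheta,N-1]$ and ends at one of the $\eta$ lowest
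sites. By (\ref{green}), the successful continuations of a given stem have total weight at most $2\eta$.

Consider instead the following continuations. The walk first reaches $\omega_\vartheta+\eta$ without going below $\omega_\vartheta$, which has weight $1/(\eta+1)$. It then either makes one step down, or makes an odd
number $e\leq\eta^2/32$ of steps, staying within distance $\eta/4$ of $\omega_\vartheta+\eta$ and ending below this site. By Kolmogorov's inequality and symmetry, each such $e$ contributes weight at least $1/4$.
So these continuations have total weight at least
$$
\frac1{\eta+1}\max\Big(\frac12,\ \frac{\eta^2}{256}-\frac18\Big)\ \geq\ \frac{\eta}{640}.
$$

Let $\tilde\omega$ be a walk obtained in this way, of length $\tilde\ell$. It stays in $(-2N,N)$, because $\omega_\vartheta+\eta=y+\frac12+D_k\leq N/2$ and $\eta/4\leq2N/5$. By (\ref{free}) and induction,
$\tilde\omega^j=\tilde\omega-D_j$ on $[\vartheta,\tilde\ell]$ for all $j\leq k$. Let $u$ be the first time after $\vartheta$ at which $\tilde\omega^k$ equals $y$. For $j<k$, we have
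$\tilde\omega^j_u=\omega^j_\vartheta+\eta-\frac12\leq N/2$, and (\ref{free}) yields
$$
\dist(\tilde\omega^j_u,Z_j)\ \geq\ \min(\eta,N/2)\ \geq\ \eta/4 .
$$
Since $\tilde\ell-u\leq2\eta^2\leq6N^2$ and $\sqrt2/6<1/4$, the walk $\tilde\omega$ is exposed.

Finally, $\tilde\omega$ determines the stem from which it was built. Indeed, $k$ is the first level for which $Z_k$ meets $(\tilde\omega^k_{\tilde\ell},0)$, and $\vartheta$ is the first time at which $\tilde\omega^k$ attains its minimum.
Summing over the stems proves the proposition with $c_1=\theta^2/(8\cdot1280)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $n$ is the first index for which $Z_n$ meets $[-1,1]$. If $0\in Z_n$, then every $t\leq6$ is $6$-exposed at level $n$, with $u=0$. Otherwise, changing $B$ and all the $Z_k$ into their
opposites if necessary, we may assume that $Z_n$ meets $[-1,0)$. The sets
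$$
Z^N_k=\big\{\lfloor Nz\rfloor+\tfrac12:\ z\in Z_k\big\}
$$
then satisfy (\ref{hyp}). Let $S$ be a simple random walk, and $S^0=S,S^1,\dots,S^n$ its successive folds along these sets. Each $S^k$ is a simple random walk.

The probability that $S$ stays in $(-2N,N)$ for $\ell$ steps is at most $Ce^{-c\ell/N^2}$, with universal constants. So by Proposition \ref{disc}, there is a universal $t_*\geq6$ with
\begin{equation}\label{dint}
\int_0^{t_*}\P\big(S|_{[0,\lfloor N^2t\rfloor]}\mbox{ is exposed}\big)\,dt\ \geq\ c_1/2 .
\end{equation}

As $N\to\infty$ with $n$ fixed, the processes $(S^k_{N^2\cdot}/N)_{k\leq n}$ converge jointly in law to $(B^k)_{k\leq n}$, uniformly on $[0,t_*]$. This follows from Donsker's theorem by induction on $k$. Indeed, replace $\varphi_k$ by a
continuous function with values in $[-1,1]$ that agrees with it at distance more than $\eps$ from $Z_k$. The corresponding discrete stochastic integrals converge, jointly with the lower levels, by \cite[Theorem 2.2]{KP91}.
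By Doob's inequality, the mean square of the uniform error is at most a constant times the expected time spent within distance $\eps$ of the creases. For the rescaled walk and for the Brownian motion, this tends to $0$ as $N\to\infty$ and then $\eps\to0$.

By Skorohod's representation theorem, we may assume that the convergence is almost sure. If $S|_{[0,\lfloor N^2t\rfloor]}$ is exposed for infinitely many $N$, pass to a subsequence along which the level is constant and $u/N^2$ converges.
The conditions (\ref{exposed}) pass to the limit, so $t$ is $6$-exposed for $B$ at some level $k\leq n$. Fatou's lemma and (\ref{dint}) give the result with $c_0=c_1/2$.
\end{proof}

\section{Proof of Theorem \ref{exact} and Theorem \ref{ocone}}

\begin{proof}[Proof of Theorem \ref{exact}]
Apply Theorem \ref{main} with $Z_k=Z$. If $0\in Z$, then (\ref{cond}) holds and $\cT$ is trivial. If $0\notin Z$, then every $B^n_{\cdot\wedge\tau_n}$ equals $B$ stopped at its first visit to $Z$. This stopped path
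generates $\cT$, is not deterministic, and is invariant under $T_Z$. Since every invariant event belongs to $\cT$, the two $\sigma$-fields coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ocone}]
We follow the reduction of \cite{DEY93}. Let $\beta^k$ and $M^k$ be the successive folds of $\beta$ and $M$. By the time-change formula for stochastic integrals, $M^k=\beta^k_{\langle M\rangle}$. Let $\psi$ and $F$ be bounded Borel
functionals, and put $Y=\E[\psi(\langle M\rangle)\,|\,\beta]$. By Theorem \ref{main} and reverse martingale convergence, $\E[Y|\beta^k]\to\E Y$ in $L^1$. Hence
$$
\E\big[\psi(\langle M\rangle)F(\beta^k)\big]\ =\ \E\big[\E[Y|\beta^k]\,F(\beta^k)\big]\ \longrightarrow\ \E\psi(\langle M\rangle)\ \E F(W).
$$
Thus $(\beta^k,\langle M\rangle)$ converges in law to $(W,\langle M\rangle)$. Composition is continuous for locally uniform convergence, so $M^k$ converges in law to $W_{\langle M\rangle}$.

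The law of $T_ZM$ depends only on the law of $M$. If it is the law of $M$ for each $Z=Z_k$, then every $M^k$ has the law of $M$, and so does the limit $W_{\langle M\rangle}$. Therefore $M$ is an Ocone martingale.
\end{proof}

\begin{thebibliography}{KLRS07}

\bibitem[BL12a]{BL12} J. Brossard and C. Leuridan. Densit\'e des orbites des trajectoires browniennes sous l'action de la transformation de L\'evy. arXiv:1208.0151.

\bibitem[BL12b]{BL13} J. Brossard and C. Leuridan. Characterising Ocone local martingales with reflections. arXiv:1208.0111.

\bibitem[CV09]{CV09} L. Chaumont and L. Vostrikova. Reflection principle and Ocone martingales. {\it Stochastic Process. Appl.} 119 (2009), 3816--3833.

\bibitem[DEY93]{DEY93} L. E. Dubins, M. \'Emery and M. Yor. On the L\'evy transformation of Brownian motions and continuous martingales. {\it S\'eminaire de Probabilit\'es} XXVII (1993), 122--132.

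\bibitem[DS92]{DS92} L. E. Dubins and M. Smorodinsky. The modified, discrete, L\'evy-transformation is Bernoulli. {\it S\'eminaire de Probabilit\'es} XXVI (1992).

\bibitem[KLRS07]{KLRS07} {\L}. Kruk, J. Lehoczky, K. Ramanan and S. Shreve. An explicit formula for the Skorokhod map on $[0,a]$. {\it Ann. Probab.} 35 (2007).

\bibitem[KP91]{KP91} T. G. Kurtz and P. Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. {\it Ann. Probab.} 19 (1991).

\bibitem[L26]{L26} Z. Ling. The Brownian L\'evy transformation is exact. arXiv:2611.34609.

\bibitem[M03]{M03} M. Malric. Densit\'e des z\'eros des transform\'es de L\'evy it\'er\'es d'un mouvement brownien. {\it C. R. Math. Acad. Sci. Paris} 336 (2003).

\bibitem[M05]{M05} M. Malric. Density of paths of iterated L\'evy transforms of Brownian motion. arXiv:math/0511154.

\bibitem[NP89]{NP89} J. Neveu and J. Pitman. The branching process in a Brownian excursion. {\it S\'eminaire de Probabilit\'es} XXIII (1989).

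\bibitem[P12]{P13} V. Prokaj. Some sufficient conditions for the ergodicity of the L\'evy transformation. arXiv:1206.2485.

\bibitem[P14]{P14} V. Prokaj. On the exactness of the L\'evy-transformation. arXiv:1407.2974.

\bibitem[RY91]{RY} D. Revuz and M. Yor. {\it Continuous Martingales and Brownian Motion.} Springer, 1991.

\bibitem[R61]{R61} V. A. Rokhlin. Exact endomorphisms of a Lebesgue space. {\it Izv. Akad. Nauk SSSR Ser. Mat.} 25 (1961).

\bibitem[S14]{S14} E. Schertzer. Trimming a tree and the two-sided Skorohod reflection. arXiv:1404.4829.

\end{thebibliography}

\end{document}
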